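\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\sm}{\setminus}
\newcommand{\su}{\subset}
\newcommand{\rest}{\mathord{\upharpoonright}}

\title{On characterising the sets where\\ Banach's Fixed Point Theorem holds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A metric space has the \emph{Banach Fixed Point Property (BFPP)} if all its contractions have fixed points. This is weaker than completeness, even for $F_\sigma$ and $G_\delta$ subsets of the line. We ask whether the BFPP of Borel sets in $\RR^n$ has a characterisation logically simpler than its definition, and prove that it has one if and only if $n=1$.

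First we show that a Borel set in $\RR$ has the BFPP iff its missing limit points are guarded by countably many trees of rectangles of a certain kind. So on the line the property is $\Delta^1_2$. The proof uses Borel determinacy, and conversely every Borel game can be encoded in the BFPP of a Borel set of reals.

Then we show that in the plane the BFPP is $\Pi^1_2$-complete, both for $F_\sigma$ and for $G_\delta$ sets. These Borel classes are optimal. In fact, no $\Sigma^1_2$ condition holds for all such sets on which every continuous self-map has a fixed point and fails for all that carry a contraction without fixed points. Hence the fixed point properties for distance-decreasing, nonexpansive, Lipschitz and continuous maps are $\Pi^1_2$-complete as well.
\end{abstract}

\section{Introduction}

Banach's Fixed Point Theorem has been reversed in many ways; see the survey \cite{Co}. For instance, a metric space is complete iff the theorem holds in all its nonempty closed subspaces \cite{Hu}. We are concerned with what the conclusion of the theorem says about the space itself.

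\begin{definition}
A metric space $X$ has the \emph{Banach Fixed Point Property (BFPP)} if each map $X\to X$ with Lipschitz constant less than $1$ has a fixed point. It has the \emph{topological fixed point property} if each continuous map $X\to X$ has one.
\end{definition}

The BFPP is well understood in spaces with many rectifiable arcs. Borwein \cite{Bo} proved that it is equivalent to completeness for uniformly Lipschitz connected spaces, such as convex sets. Xiang \cite{Xi} proved that a locally Lipschitz connected space $X$ has it iff every Lipschitz map $(0,1]\to X$ has a limit at $0$. For general sets, Elekes obtained the following in answer to questions of Behrends.

\begin{theorem}[\cite{El}]
An open set in $\RR^n$, or a set in $\RR$ that is both $F_\sigma$ and $G_\delta$, can only have the BFPP if it is closed. On the other hand, some non-closed $F_\sigma$ sets and some non-closed $G_\delta$ sets in $\RR$ have the BFPP.
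\end{theorem}

Balka \cite{Ba} strengthened both examples so that all distance-decreasing self-maps are constant. The relation between the topological fixed point property and compactness is similar, with positive results due to Klee \cite{Kl} and counterexamples due to Connell \cite{Cn}. These works show where the naive converse breaks down, and leave the underlying problem open.

\begin{question}\label{q:main}
Which Borel subsets of $\RR^n$ have the BFPP? Can completeness be replaced by a condition that is necessary and sufficient, and simpler than the definition?
\end{question}

Descriptive set theory makes this precise. We follow \cite{Ke}, and all pointclasses are boldface. Let $\LL_n$ be the Polish space of $\frac12$-Lipschitz maps $\RR^n\to\RR^n$ with locally uniform convergence. A contraction has the same fixed points as its iterates, and Lipschitz maps extend to $\RR^n$ with the same constant by Kirszbraun's theorem. So $X\su\RR^n$ has the BFPP iff
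\begin{equation}\label{eq:def}
\forall f\in\LL_n\ \exists x\in X\ \big(f(x)=x \text{ or } f(x)\notin X\big).
\end{equation}
Hence for a Borel set $X\su2^\om\times\RR^n$ with sections $X_\xi$, the set
\[
A(X)=\{\xi\in2^\om: X_\xi \text{ has the BFPP}\}
\]
is $\Pi^1_2$. Completeness, by contrast, is a coanalytic condition. More generally, a criterion of the form `there is a countable object such that all points and sequences satisfy a Borel condition' is $\Sigma^1_2$. We call a property \emph{$\Pi^1_2$-complete} for a Borel class if the parameter sets obtained as above from the sets $X$ of that class are exactly the $\Pi^1_2$ sets. Such a property has no $\Sigma^1_2$ characterisation. Known $\Pi^1_2$-complete notions include path connectedness of compacta (Ajtai and Becker, see \cite[Section 37]{Ke}) and several connectedness properties of Polish spaces \cite{DS}.

The answer to Question \ref{q:main} depends on the dimension. Theorem \ref{t:line} characterises all Borel subsets of $\RR$ with the BFPP, and implies that $A(X)$ is $\Delta^1_2$ for $n=1$. The criterion comes from an infinite game, and Theorem \ref{t:game} shows that games are inherent in the problem. Our main result, Theorem \ref{t:plane}, implies that for $n\ge2$ the BFPP is $\Pi^1_2$-complete already for $F_\sigma$ and for $G_\delta$ sets. It applies at once to every class of maps between the contractions and the continuous maps.

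\section{When the Banach Fixed Point Property can be characterised}

Throughout this section $X\su\RR$ is nonempty, $D$ is an enumerated countable dense subset of $X$, and $\LL=\LL_1$.

A \emph{box} is a quadruple $(a,b;c,d)$, where $a\le b$ are reals and $c\ne d$ are points of $D$ such that the interval between them lies in $\overline X$. We call $[a,b]$ its \emph{base} and $c,d$ its \emph{levels}. The box is \emph{steep} if $|d-c|>(b-a)/2$. It is \emph{contained} in the boxes $(a',b';c,d)$ with $[a,b]\su[a',b']$.

Let $m$ be the first point of $D$ in the middle third of the interval between $c$ and $d$. The two \emph{halves} of the box at $t\in[a,b]$ are $(a,t;c,m)$ and $(t,b;m,d)$. Its \emph{trimmings} are the boxes $(a',b';c,d)$ contained in it with $a',b'\in\QQ\cup\{a,b\}$.

Consider an infinite sequence of boxes, each a trimming of a half of the previous one. The bases shrink to a compact interval $J$, possibly a point, and the levels converge to a number $y$. The sequence is \emph{blocked} if one of its boxes is steep, or if $J\cap X\ne\emptyset$ and $y\notin X$.

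\begin{definition}
A \emph{barrier} for a box $\beta$ is a countable tree, with nodes labelled by boxes and root $\beta$, with the following two properties.
\begin{itemize}
\item[(i)] For each node there is a countable family of its halves, whose bases cover its base, and whose trimmings are the children of the node.
\item[(ii)] Every infinite branch is blocked.
\end{itemize}
\end{definition}

A function $f$ \emph{crosses} $(a,b;c,d)$ if $f(s)=c$ and $f(t)=d$ for some $a\le s<t\le b$. The box is \emph{passable} if it is crossed by some $f\in\LL$ with $f(X)\su X$. Making such an $f$ constant before $s$ and after $t$, we may then assume that $f(a)=c$ and $f(b)=d$. The next two lemmas form a minimax theorem.

\begin{lemma}\label{l:barrier}
If $f\in\LL$ crosses a box that has a barrier, then $f(x)\notin X$ for some $x\in X$.
\end{lemma}

\begin{proof}
Call $[s,t]\su[a,b]$ a \emph{passage} through $(a,b;c,d)$ if $f(s)=c$, $f(t)=d$, and $f$ stays between $c$ and $d$ on $[s,t]$. Every subinterval of the base with the first two properties contains a passage. So there is a passage through the root.

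Let $[s_k,t_k]$ be a passage through a node $\beta_k$, and take $u\in[s_k,t_k]$ with $f(u)=m$. The point $u$ lies in the base of one of the halves in (i). If this is a left half then $[s_k,u]$ contains a passage through it, and otherwise $[u,t_k]$ does. Call this passage $[s_{k+1},t_{k+1}]$. Let $\beta_{k+1}$ be a trimming of the half whose base contains the passage and lies in its $2^{-k}$-neighbourhood.

For the resulting branch $J=\bigcap_k[s_k,t_k]$, so $f=y$ on $J$. No $\beta_k$ is steep, since $f\in\LL$. Hence $J$ meets $X$ and $y\notin X$.
\end{proof}

\begin{lemma}\label{l:det}
If $X$ is Borel, then every box is passable or has a barrier.
\end{lemma}

\begin{proof}
Two players, Builder and Blocker, start from the given box. In each round Builder picks a point $t$ of the base, Blocker picks one of the two halves at $t$, and Builder picks a trimming of this half, with which they continue. Blocker wins if the sequence of boxes is blocked.

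Give the set of moves the discrete topology. Then $y$ and the endpoints of $J$ are pointwise limits of continuous functions of the play. Also, $J$ meets $X$ iff it meets $D$ or has an endpoint in $X$. So the game is Borel. By Martin's theorem \cite{Mr}, \cite[20.5]{Ke}, Borel games on arbitrary sets of moves are determined.

Suppose that Builder has a winning strategy. It produces a binary tree of boxes, none of which is steep. The $2^k$ boxes of generation $k$ have non-overlapping bases, and from left to right their levels subdivide the interval from $c$ to $d$. Let $f_k$ be the continuous function that runs linearly from the first level to the second on each of these bases, and is constant on the remaining intervals. Then $f_k\in\LL$, and the $f_k$ converge uniformly to some $f\in\LL$ crossing the given box.

Let $x\in X$. If $x$ is outside all bases of some generation, then $f(x)\in D$. Otherwise K\"onig's lemma gives a branch with $x\in J$, and then $f(x)=y$. The branch is not blocked, so $y\in X$. Thus the box is passable.

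Suppose now that Blocker has a winning strategy. At a position with box $(a,b;c,d)$, consider the halves that it selects as $t$ runs through $[a,b]$. Their bases cover $[a,b]$. Each base has the form $[a,t]$ or $[t,b]$, so countably many of them already do so. Allow Builder only the corresponding values of $t$, followed by any trimming, and repeat this at each new position. The resulting tree is a barrier.
\end{proof}

\begin{definition}
A \emph{left staircase} at $p\in\RR$ is a sequence of boxes $(a_k,a_{k+1};c_k,c_{k+1})$, $k\ge0$, with $a_k\to p$ and $c_k\to p$. A family $\BB$ of boxes \emph{guards $p$ from the left} if $X$ is dense in some interval $(p-\e,p)$, and every left staircase at $p$ has a term contained in a member of $\BB$. Guarding from the right is defined symmetrically, using sequences $(a_{k+1},a_k;c_{k+1},c_k)$.
\end{definition}

\begin{theorem}\label{t:line}
A nonempty Borel set $X\su\RR$ has the Banach Fixed Point Property iff some countable family of boxes with barriers guards every point of $\overline X\sm X$ from at least one side.
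\end{theorem}

\begin{proof}
Let $\BB$ be such a family. Suppose that $f\in\LL$, $f(D)\su X$, and the fixed point $p$ of $f$ is not in $X$. We show that $f$ crosses a member of $\BB$. By Lemma \ref{l:barrier} this proves \eqref{eq:def}.

As $f(\overline X)\su\overline X$, we have $p\in\overline X\sm X$. We may assume that $p$ is guarded from the left. For small $\e$ the interval $f([p-\e,p])$ lies in $\overline X$. It is nondegenerate, since it contains both $p$ and points of $X$. So we can choose an increasing sequence $a_k\to p$ for which the $c_k=f(a_k)$ are distinct points of $D$ and the $(a_k,a_{k+1};c_k,c_{k+1})$ are boxes. They form a left staircase, and $f$ crosses all of them. Hence $f$ crosses a member of $\BB$.

Conversely, let $X$ have the BFPP. Take a countable set $Q\supset\QQ$ such that for $a\in Q$ and $c,d\in D$ the numbers
\[
\inf\{b:(a,b;c,d)\text{ is passable}\},\qquad \sup\{b:(b,a;c,d)\text{ is passable}\}
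\]
belong to $Q$ whenever they are finite. Let $\BB$ consist of the non-passable boxes whose bases have endpoints in $Q$. They have barriers by Lemma \ref{l:det}.

Suppose that $p\in\overline X\sm X$ is not guarded from the left. We construct a $\frac12$-Lipschitz function $f$ on $(-\infty,p]$ that fixes $p$ and maps $X\cap(-\infty,p)$ into $X$. This suffices: if $p$ were not guarded from the right either, then the two one-sided functions together would contradict the BFPP.

If $X$ is not dense in any $(p-\e,p)$, we argue as in \cite[Lemma 2.3]{El}. Take open intervals $I_0<I_1<\dots$ that miss $X$ and converge to $p$. Take $z_k\in X$ with $|z_k-p|\le\frac14\min_{i\le k}|I_i|$. Let $f$ run linearly from $z_k$ to $z_{k+1}$ on $I_k$, and be constant on the remaining intervals.

Otherwise there is a left staircase $(a_k,a_{k+1};c_k,c_{k+1})$ with no term contained in a member of $\BB$. We choose $a'_k\in Q\cap(a_k-2^{-k},a_k]$ so that all boxes $(a'_k,a'_{k+1};c_k,c_{k+1})$ are passable. Start with a rational $a'_0$, and suppose that $a'_k$ has been chosen. For every $b\in Q$ with $b\ge a_{k+1}$, the box $(a'_k,b;c_k,c_{k+1})$ contains a term of the staircase, so it is passable. Therefore
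\[
b^*=\inf\{b:(a'_k,b;c_k,c_{k+1})\text{ is passable}\}
\]
satisfies $b^*\le a_{k+1}$ and $b^*\in Q$. If $b^*=a_{k+1}$, then $a_{k+1}\in Q$, so we can put $a'_{k+1}=a_{k+1}$. If $b^*<a_{k+1}$, take a rational $a'_{k+1}\in(b^*,a_{k+1})$ close to $a_{k+1}$.

Now concatenate functions witnessing that these boxes are passable, and put $f=c_0$ to the left of $a'_0$. As $a'_k\to p$ and $c_k\to p$, setting $f(p)=p$ gives the required function.
\end{proof}

A \emph{Borel witness} for $X\su\RR^n$ is a Borel map assigning to each $f\in\LL_n$ a point $x$ as in \eqref{eq:def}.

\begin{corollary}\label{c:line}
If $X\su2^\om\times\RR$ is Borel, then $A(X)$ is $\Delta^1_2$. Moreover, every Borel subset of $\RR$ with the BFPP has a Borel witness.
\end{corollary}

\begin{proof}
The set $D$, the family $\BB$ and the barriers can be coded by one real. The requirements on them are Borel conditions on all points, all branches, and all pairs of a left and a right staircase. So $A(X)$ is $\Sigma^1_2$, and it is $\Pi^1_2$ by \eqref{eq:def}.

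For the second statement, assign to $f$ its fixed point if this lies in the set, and otherwise the first point of $D$ mapped outside the set, if there is one. In the remaining case $f$ crosses a member of $\BB$, as we saw above. Take the first one and follow the proof of Lemma \ref{l:barrier}, always choosing the lexicographically least passage, the least $u$, and the first suitable half and trimming. These choices are Borel in $f$. Finally, take the first suitable point among the endpoints of $J$ and the points of $D$.
\end{proof}

\section{When the Banach Fixed Point Property encodes a game}

For $W\su2^\om\times2^\om$ let $G(W)$ be the game in which players I and II alternately choose bits $x_0,y_0,x_1,y_1,\dots$, and II wins iff $(x,y)\in W$. We turn this game into a subset of the line. A nonempty relatively open subset of a set is called a \emph{portion} of it.

\begin{lemma}\label{l:K}
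Given countably many Cantor sets $E\su\RR$ of measure zero, there is a nonempty compact set $K\su\RR$ such that for each of them
\begin{itemize}
\item[(i)] no portion of $K$ lies in a contractive image of $K$ or in a Lipschitz image of $E$,
\item[(ii)] no portion of $E$ lies in a Lipschitz image of $K$,
\item[(iii)] $K\cap(E+\QQ)=\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
We show that comeagre many compact sets will do. The first half of (i) is \cite[Lemma 3.1]{El}, and (iii) holds because $E+\QQ$ is meagre. For the rest, fix $E$, an integer Lipschitz constant $L$, and a rational open interval $I$ cutting out the portion. It is enough to find a dense open set of suitable $K$.

The compact sets that miss $\overline I$ or contain an interval $I'\su I$ are dense. The first condition is open. In the second case cover $E$ by finitely many, say $k$, intervals of total length less than $|I'|/2L$. Every $L$-Lipschitz image of $E$ misses a subinterval of $I'$ of length $|I'|/(2k+2)$, while all nearby compact sets meet every such subinterval. This gives (i).

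For (ii), let $K_0$ be finite, and fix $|K_0|+1$ points of $E\cap I$. If $K$ is close enough to $K_0$, then no $L$-Lipschitz image of $K$ contains them all.
\end{proof}

\begin{theorem}\label{t:game}
To every $W\su2^\om\times2^\om$ one can assign a set $X^W\su(0,1]$ that has the Banach Fixed Point Property iff II has no winning strategy in $G(W)$. If the sets $W_\xi$ are the sections of a Borel set, then so are the sets $X^{W_\xi}$.
\end{theorem}

\begin{proof}
Let $G^*$ be the game in which I may also play $x_k=2$, after which $G(W)$ starts afresh in the next round. If this happens infinitely often, II wins. A winning strategy for II in $G(W)$ gives one in $G^*$. Conversely, if II can win $G^*$ from some position, then II can win $G(W)$.

We first code the plays by Cantor sets in which each history of I has a scale of its own. Balka's balanced sets \cite{Ba} are based on a similar idea. Assign distinct integers $i(j,s)\ge j$ to the pairs with $j\ge1$ and $s\in3^{<\om}$, so that $i(j,s)$ increases when $s$ is extended. Put $P_1=1$, $M_i=2P_i+1$ and $P_{i+1}=9M_iP_i$. Choose $\rho_i>0$ decreasing so fast that the tails $\tau_i=\sum_{h\ge i}9M_h\rho_h$ satisfy
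\[
\tau_i\le100^{-i}/P_i,\qquad \tau_{i+1}\le\rho_i/(2i).
\]
For fixed $j$ consider the integer sequences $(m_k)$ with $0\le m_k<3M_{i_k}$, where $x_k=m_k\bmod3$ and $i_k=i(j,x\rest k)$. Letting also $y$ run through $2^\om$, put
\[
S_j=\Big\{\sum_km_k\rho_{i_k}\Big\},\qquad T_j=\Big\{\sum_k(3m_k+y_k)\rho_{i_k}\Big\}.
\]
We call the coefficient of $\rho_i$ the digit of \emph{index} $i$. The expansions are unique and ordered lexicographically. Let $T_j^W$ consist of the points of $T_j$ for which II wins the play $(x,y)$ of $G^*$.

Fixing the digits of index less than $i$ divides $S_j$, and also $T_j$, into at most $P_i$ sets, which we call \emph{$i$-cells}. They have disjoint convex hulls and diameter at most $\tau_i$. In particular, $S_j$ and $T_j$ are Cantor sets of measure zero in $[0,100^{-j}]$. We will use the following observation.
\begin{itemize}
\item[$(*)$] If $i=i(j,s)$, then an $i$-cell of diameter greater than $\tau_{i+1}$ is a cell of $S_j$ or $T_j$, and the moves of I recorded in its fixed digits form $s$.
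\end{itemize}
Indeed, the next digit of such a cell must have index $i$.

Apply Lemma \ref{l:K} to all $S_j$ and $T_j$. Note that $K\cap\QQ=\emptyset$. Put $a_j=2-2^{-j}$, and $B_n=[8^{-n},8^{1-n}]$ for $n\ge1$. The \emph{pieces} of $B_n$ are $8^{-n}a_n+2^{-n}S_n$ and the sets $8^{-n}a_j+2^{-n}T_j$ for $j>n$. They have disjoint convex hulls and miss $2^{-n}K+\QQ$. Define
\[
N=\bigcup_{n\ge1}\Big[\big(8^{-n}a_n+2^{-n}S_n\big)\cup\bigcup_{j>n}\big(8^{-n}a_j+2^{-n}T_j^W\big)\cup\big(B_n\cap(2^{-n}K+\QQ)\big)\Big]
\]
and $X=X^W=(0,1]\sm N$. This set is dense in $[0,1]$, and the statement on Borel sections is clear.

Suppose that II has a winning strategy in $G^*$. For $z=\sum m_k\rho_{i_k}\in S_j$ let $\lambda(z)=\sum(2m_k+y_k)\rho_{i_k}$, where $y$ is the answer to $x$. Then $\lambda$ is continuous and strictly increasing on $S_j$, and $z+\lambda(z)\in T_j^W$.

For $n\ge1$ we define a nondecreasing function $h:B_{n+1}\to6\cdot8^{-n-1}[1,2]$. It equals $6\cdot8^{-n-1}a_j$ on the hull of the piece with $j>n+1$, and
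\[
h(8^{-n-1}a_{n+1}+2^{-n-1}z)=6\cdot8^{-n-1}a_{n+1}+2^{-n}\lambda(z)\qquad(z\in S_{n+1}).
\]
On each remaining interval let $h$ be a step function with rational values and with jumps at rational points. We allow infinitely many steps, so as to make $h$ continuous at the points of the pieces. Using either value at the common endpoints of the $B_n$, we get a nondecreasing $h$ on $(0,\frac18]$.

The function $g(u)=2u+h(u)$ is continuous at the points of $N$, and maps $N\cap B_{n+1}$ into $N\cap B_n$. Its generalised inverse $f(t)=\sup\{u:g(u)\le t\}$ is $\frac12$-Lipschitz on $(0,1]$, and $0<f(t)\le t/2$. If $f(t)\in N$, then $t=g(f(t))\in N$. So $f(X)\su X$, and $X$ fails the BFPP.

Conversely, suppose that $X$ fails the BFPP. Then some $\frac1{16}$-Lipschitz $f:\RR\to\RR$ with $f(X)\su X$ has a fixed point $p\in N\cup\{0\}$. The case $p\in N$ is excluded as in \cite[Theorem 3.3]{El}. In that case a small interval $I$ centred at $p$ lies in one $B_n$, and $f(I)\su I$ is nondegenerate, as $X$ is dense. So $f(I\cap N)$ contains a portion of a translate of $2^{-n}K$. By the Baire Category Theorem this contradicts Lemma \ref{l:K}(i).

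Thus $p=0$, and $f([0,1])=[0,\delta]$ for some $\delta>0$. For $0\le u\le\delta$ put $g(u)=\min\{t\ge0:f(t)=u\}$. This function is increasing, fixes $0$, expands distances by a factor of at least $16$, and maps $N\cap[0,\delta]$ into $N$. Take $j$ with $B_j\su[0,\delta]$, and consider the copy of $S_j$ in $B_j$. By the Baire Category Theorem, $g$ maps a dense subset of some portion of it into a single piece, or into a single translate of some $2^{-n}K$. The latter contradicts Lemma \ref{l:K}(ii). The piece is not in $B_j$, since $g(u)\ge16u$.

After rescaling we obtain an increasing map $\gamma:S_j\to\RR$ and $c>0$ with $|\gamma(z)-\gamma(z')|\ge c|z-z'|$. It maps a dense subset of some cell into a set $E$, which is either some $T_{j'}$, or some $S_{j'}$ with $j'\ne j$. If $E=T_j$, then $\gamma(S_j)\cap T_j\su T_j^W$. Shrinking the cell, we may assume that its free digits have indices $i>1/c$.

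Starting from this cell, suppose that $m_0,\dots,m_{k-1}$ have been fixed, and let $i=i_k$. For every $0\le l<M_i$ choose $z_l\in S_j$ with initial digits $m_0,\dots,m_{k-1},3l$ and $\gamma(z_l)\in E$. As $M_i>2P_i$, there are $l<l'<l''$ such that the three images lie in one $i$-cell $\Delta_k$ of $E$. Its diameter is at least $c\rho_i>\tau_{i+1}$. By $(*)$, $E=T_j$, and the digits of $\Delta_k$ record $x_0,\dots,x_{k-1}$ together with certain answers $y_0,\dots,y_{k-1}$.

When I plays $x_k$, put $m_k=3l'+x_k$. All points with these digits lie between $z_l$ and $z_{l''}$, so $\gamma$ maps them into the hull of $\Delta_k$. Hence $\Delta_{k+1}\su\Delta_k$, and II can answer with the $y_k$ recorded in $\Delta_{k+1}$. The point $z$ with digits $(m_k)$ is mapped to the unique point of $\bigcap_k\Delta_k\su T_j$, which is therefore in $T_j^W$. So this strategy wins $G^*$ from the position recorded in the first $\Delta_k$.
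\end{proof}

\begin{remark}
Games in which only one player's moves matter already give every analytic and every coanalytic set as $A(X)$ with $X\su2^\om\times\RR$ Borel. So no analytic or coanalytic condition can replace the one in Theorem \ref{t:line}.
\end{remark}

\section{When no simpler characterisation exists}

A \emph{continuum} is a nonempty compact connected metric space. We use the following theorem; see also \cite[Section 1.2]{SYZ}.

\begin{theorem}[Ma\'ckowiak \cite{Ma}]\label{t:Ma}
There is a nondegenerate, arc-like, hereditarily decomposable continuum $M$ such that every continuous map of a subcontinuum of $M$ into $M$ is constant or the inclusion.
\end{theorem}

Continua with the last property are called \emph{Cook continua}. Their relevance to the BFPP was noticed by Dobrowolski, see \cite{Ba}. Controlling the self-maps of a space by placing rigid continua along the edges of a graph is a method of de Groot and Trnkov\'a, see \cite{PT} and \cite{SYZ}. We need Cantor sets of parallel edges in the plane, with Lipschitz maps between edges, and rigidity that survives the removal of an arbitrary subset of a Cantor set.

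We recall some classical facts. Every nondegenerate subcontinuum $C$ of $M$ is arc-like. Hence it is irreducible between two points, it is an inverse limit of copies of $[0,1]$, and any two subcontinua covering it have connected intersection \cite[Chapter 12]{Na}. Being irreducible and hereditarily decomposable, $C$ has a continuous map onto $[0,1]$ with connected nowhere dense fibres \cite[\S48, VII]{Ku}. Finally, if $O$ is a proper open subset of a continuum, then every component of $\overline O$ meets the boundary of $O$ (boundary bumping, \cite[5.4]{Na}).

\begin{lemma}\label{l:Z}
Let $C$ be a nondegenerate subcontinuum of $M$. There are a continuous surjection $\kappa:C\to[0,1]$ and a Cantor set $Z\su\{\kappa=\frac12\}$ with the following properties.
\begin{itemize}
\item[(i)] The preimage of every interval under $\kappa$ is connected.
\item[(ii)] The closures $C^-$ of $\{\kappa<\frac12\}$ and $C^+$ of $\{\kappa>\frac12\}$ cover $C$, and $(C^-\cap C^+)\sm Z$ is infinite.
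\item[(iii)] If $C\sm Z\su D\su C$, then $D\cap\{\frac14\le\kappa\le\frac34\}$ is connected.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\kappa$ have connected nowhere dense fibres. Then (i) holds, and $C^-$, $C^+$ are continua covering $C$. So $C^-\cap C^+$ is a continuum. If it were a point, then collapsing $C^-$ to this point and fixing $C^+$ would contradict Theorem \ref{t:Ma}. Thus it contains a Cantor set $Z$, and (ii) follows. The set in (iii) is the union of the closures in $D$ of the connected sets $\{\frac14\le\kappa<\frac12\}$ and $\{\frac12<\kappa\le\frac34\}$, and these closures meet by (ii).
\end{proof}

We write $\mathbf0$ for the zero sequence in $2^\om$.

\begin{lemma}\label{l:embed}
Let $C$ be a nondegenerate arc-like continuum. There are continuous maps $\pi:C\to[0,1]$, with fibres of arbitrarily small diameter, that have the following property. For every $0<\eta<1$ there is an embedding $e:C\times2^\om\to\RR^2$ such that for all $x,x'\in C$ and $b\in2^\om$
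\[
|e(x,b)-(\pi(x),0)|\le\eta,\qquad |e(x,b)-e(x',b)|\le2\,|e(x,\mathbf0)-e(x',\mathbf0)|.
\]
\end{lemma}

\begin{proof}
We refine the usual planar embedding of an inverse limit of arcs. By Brown's approximation theorem \cite{Br}, the bonding maps can be taken from any uniformly dense class of self-maps of $[0,1]$. So we may assume that
\[
C=\{x\in[0,1]^\om:x_{k-1}=g_k(x_k)\text{ for all }k\ge1\},
\]
where the $g_k$ are polynomials. After discarding finitely many coordinates, the fibres of $\pi(x)=x_0$ are as small as we like.

Write $b=(b_1,b_2,\dots)$. For small $\delta_k>0$, to be chosen by induction, define diffeomorphisms of the plane by
\[
H_k^i(u,v)=(g_k(u)+v+i\delta_k,\ \delta_ku)\quad(i=0,1),\qquad E_k^b=H_1^{b_1}\circ\dots\circ H_k^{b_k},
\]
with $E_0^b$ the identity. Put $e_k(x,b)=E_k^b(x_k,0)$. Then $e_0(x,b)=(\pi(x),0)$ and
\begin{equation}\label{eq:ek}
e_k(x,b)=E_{k-1}^b(x_{k-1}+b_k\delta_k,\ \delta_kx_k).
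\end{equation}
So $e_k\to e_{k-1}$ uniformly as $\delta_k\to0$.

We can ensure that $e_k(x,b)$ determines $b_1,\dots,b_k$ and $x_0,\dots,x_k$. Indeed, by induction the images under $e_{k-1}$ belonging to different $(b_1,\dots,b_{k-1})$ are disjoint compact sets, and for small $\delta_k$ this remains true for $e_k$. Once $b_1,\dots,b_{k-1}$ are known, \eqref{eq:ek} gives $x_k$, hence $x_0,\dots,x_{k-1}$, and then $b_k$.

Consider the compact set of pairs $(x,b),(x',b')$ such that $b_i\ne b'_i$ or $|x_i-x'_i|\ge1/k$ for some $i\le k$. On this set $|e_k(x,b)-e_k(x',b')|$ has a positive minimum $\mu_k$. We require that
\[
\|e_k-e_{k-1}\|_\infty\le2^{-k-1}\min\{\eta,\mu_1,\dots,\mu_{k-1}\}.
\]
Then $e=\lim e_k$ is continuous, one-to-one, and within $\eta$ of $e_0$.

Finally, let $\Phi_k^b=E_k^b\circ(E_k^{\mathbf0})^{-1}$. We have
\[
\Phi_k^b(z)=E_{k-1}^b\big((E_{k-1}^{\mathbf0})^{-1}(z)+(b_k\delta_k,0)\big).
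\]
As $\delta_k\to0$, these finitely many maps tend to the maps $\Phi_{k-1}^b$ in the $C^1$ norm on the disc $|z|\le2$. So we can also keep their derivatives below $2$ in norm on this disc. The disc contains $e_k(x,\mathbf0)$, and $e_k(x,b)=\Phi_k^b(e_k(x,\mathbf0))$. The second inequality follows in the limit.
\end{proof}

Next we pinch the ends of these copies. Put $o_0=(0,0)$ and $o_1=(1,0)$. For $s\in\RR$ let $\bar s$ be the nearest point of $[0,1]$, and define
\[
P(s,t)=\big(\bar s,\ t\min\{\bar s,1-\bar s\}\big)\qquad(s\in\RR,\ 0\le t\le1).
\]
The map $P$ is Lipschitz. For an open interval $J\su(0,1)$ it maps $(0,1)\times J$ homeomorphically onto an open set $\Lambda(J)$.

\begin{lemma}\label{l:edge}
Let $C$ and $\kappa$ be as in Lemma \ref{l:Z}, let $\kappa(p)=0$ and $\kappa(q)=1$, and let $J\su(0,1)$ be an open interval. There are continuous maps $\sigma$ on $C$ and $(x,b)\mapsto\theta^b(x)$ on $C\times2^\om$, with values in $\Lambda(J)\cup\{o_0,o_1\}$, and a constant $L$, such that
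\begin{itemize}
\item[(i)] both maps restrict to closed embeddings of the preimage of $\Lambda(J)$ into $\Lambda(J)$,
\item[(ii)] if $\ph=\sigma$ or $\ph=\theta^b$, then $p\in\ph^{-1}(o_0)\su\{\kappa<\frac14\}$ and $q\in\ph^{-1}(o_1)\su\{\kappa>\frac34\}$,
\item[(iii)] $|\theta^b(x)-\theta^b(x')|\le L\,|\sigma(x)-\sigma(x')|$ for all $x$, $x'$ and $b$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $\pi$ from Lemma \ref{l:embed} with fibres so small that the interval $\pi(\{\kappa\ge\frac14\})$ misses $\pi(p)$, and the interval $\pi(\{\kappa\le\frac34\})$ misses $\pi(q)$. After a reflection we may assume that $\pi(p)<\pi(q)$. So we can choose
\[
\pi(p)<\alpha<\alpha'<\min_{\kappa\ge1/4}\pi\le\max_{\kappa\le3/4}\pi<\beta'<\beta<\pi(q).
\]
Take $e=(u,w)$ with $2\eta$ smaller than the gap in each of the six strict inequalities. Compose $w$ with an invertible affine map so that its values lie in $J$. Define
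\[
\sigma(x)=P\Big(\frac{u(x,\mathbf0)-\alpha}{\beta-\alpha},\,w(x,\mathbf0)\Big),\qquad
\theta^b(x)=P\Big(\frac{u(x,b)-\alpha'}{\beta'-\alpha'},\,w(x,b)\Big).
\]
Then (i) follows from the injectivity of $e$ and compactness, and (ii) from the choice of $\eta$.

For (iii), let $s(x)$ be the first coordinate of $\sigma(x)$. As $|u(x,b)-u(x,\mathbf0)|\le2\eta$, there is $\e>0$ such that $\theta^b(x)=o_0$ whenever $s(x)\le2\e$, and $\theta^b(x)=o_1$ whenever $s(x)\ge1-2\e$. By boundedness it is enough to consider pairs with $|\sigma(x)-\sigma(x')|<\e$. For such a pair either $\theta^b(x)=\theta^b(x')$, or $s(x),s(x')\in[\e,1-\e]$. The map $P$ is bi-Lipschitz on $[\e,1-\e]\times[0,1]$, so in the second case (iii) follows from Lemma \ref{l:embed}.
\end{proof}

\begin{theorem}\label{t:plane}
Let $A\su2^\om$ be $\Pi^1_2$, and let $\Gamma$ be either of the classes $F_\sigma$ and $G_\delta$. There is a set $X\su2^\om\times\RR^2$ in $\Gamma$, with nonempty bounded sections, such that
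\begin{itemize}
\item[(i)] if $\xi\in A$, then every continuous map $X_\xi\to X_\xi$ has a fixed point,
\item[(ii)] if $\xi\notin A$, then some contraction $X_\xi\to X_\xi$ has no fixed point.
\end{itemize}
\end{theorem}

\begin{proof}
Analytic sets are projections of $G_\delta$ sets along $2^\om$. So there is a $G_\delta$ set $\Omega\su(2^\om)^3$ such that $\xi\in A$ iff $\forall b\,\exists c\ (\xi,b,c)\in\Omega$. We define subsets of $2^\om\times2^\om$ as follows:
\begin{align*}
U_\xi&=2^\om\times2^\om,& V_{\xi,b}&=\{(b',c):(\xi,b,c)\notin\Omega\}&&\text{if }\Gamma=F_\sigma,\\
U_\xi&=\{(b',c):(\xi,b',c)\in\Omega\},& V_{\xi,b}&=\{(b',c):b'\ne b\}&&\text{if }\Gamma=G_\delta.
\end{align*}
In both cases these are the sections of sets in $\Gamma$, and
\begin{equation}\label{eq:UV}
\xi\notin A\iff U_\xi\su V_{\xi,b}\text{ for some }b.
\end{equation}

By boundary bumping, $M$ contains pairwise disjoint nondegenerate subcontinua $C_0,C_1,\dots$. Take open intervals $J_j\su(0,1)$ with disjoint closures, and put $\Lambda_j=\Lambda(J_j)$. Lemmas \ref{l:Z} and \ref{l:edge} provide $\kappa_j$, $Z_j$, $p_j$, $q_j$, $\sigma_j$ and $\theta_j^b$. Identifying $Z_j$ with $2^\om\times2^\om$, put
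\[
U_\xi^j=(C_j\sm Z_j)\cup U_\xi,\qquad V_{\xi,b}^j=(C_j\sm Z_j)\cup V_{\xi,b},
\]
\[
B_\xi^n=\sigma_n(U_\xi^n)\cup\bigcup_{j<n}\ \bigcup_{b\in2^\om}\theta_j^b(V_{\xi,b}^j).
\]
We place shrinking copies of these sets in a row. Let $r_n>0$ be a summable sequence, to be specified below independently of $\xi$. Let $v_n=(\sum_{k<n}r_k,0)$ and $h_n(z)=v_n+r_nz$, and define
\[
X_\xi=\bigcup_{n\ge0}h_n(B_\xi^n).
\]
We call $h_n(B_\xi^n)$ the $n$th \emph{block}, and the points $v_n$ the \emph{vertices}. Consecutive blocks meet in one vertex, and other blocks are disjoint. The limit of the vertices is not in $X_\xi$, so the blocks form a locally finite closed cover of $X_\xi$.

Apart from the vertices, $X$ lies in the pairwise disjoint open sets $2^\om\times h_n(\Lambda_j)$, $j\le n$. By Lemma \ref{l:edge}(i) it meets each of them in a set of class $\Gamma$. The set of vertices is both $F_\sigma$ and $G_\delta$. Hence $X\in\Gamma$.

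\medskip
We first prove (ii). Let $\xi\notin A$, and take $b$ as in \eqref{eq:UV}. Define $\psi_n:B_\xi^n\to B_\xi^{n+1}$ by $\psi_n(\sigma_n(x))=\theta_n^b(x)$ for $x\in U_\xi^n$, and as the identity elsewhere. By Lemma \ref{l:edge} it is well defined, fixes $o_0$ and $o_1$, and is Lipschitz on $\sigma_n(U_\xi^n)$.

If $z=P(s,t)\in\Lambda_n$ and $z'=P(s',t')\in\Lambda_j$ with $j<n$, then
\[
|t-t'|\min\{s,1-s\}\le2|z-z'|.
\]
Here $|t-t'|$ is bounded away from zero for fixed $n$. So the distance of $z$ from $\{o_0,o_1\}$, and therefore also $|\psi_n(z)-z|$, is at most a constant times $|z-z'|$. Thus $\psi_n$ is Lipschitz on all of $B_\xi^n$, with a constant $L_n\ge1$ that does not depend on $\xi$ or $b$. We set $r_0=1$ and $r_{n+1}=r_n/(4L_n)$.

Let $f=h_{n+1}\circ\psi_n\circ h_n^{-1}$ on the $n$th block. These definitions agree at the vertices, where $f(v_n)=v_{n+1}$, and $f$ is $\frac14$-Lipschitz on every block. Let $z$ and $z'$ lie in blocks $n<m$. The broken line $z,v_{n+1},\dots,v_m,z'$ runs from left to right with slopes in $[-1,1]$, so its length is at most $\sqrt2\,|z-z'|$. Hence $f$ is a contraction of $X_\xi$. It maps each block into the next one and moves every vertex, so it has no fixed point.

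\medskip
We turn to (i). Fix $\xi$. An \emph{edge of type $j$} is either the map $h_j\circ\sigma_j$ with domain $U_\xi^j$, or one of the maps $h_n\circ\theta_j^b$, $n>j$, with domain $V_{\xi,b}^j$. Let $Y$ be the open subset of $X_\xi$ obtained by removing the vertices. Each $z\in Y$ equals $\ph(x)$ for a unique edge $\ph$ and a unique $x$ in its domain. We call $\ell(z)=x$ the \emph{label} of $z$.

By Lemma \ref{l:edge}(i), the map $\ell:Y\to M$ is continuous, and so are the parameters $n$, $j$, $b$ of the edge as functions of $z$. So every connected subset of $Y$ lies on one edge, and $\ell$ is one-to-one on it. By Lemma \ref{l:edge}(ii), the points $p_j$ and $q_j$ are not labels.

In the next two claims $j$ is fixed and omitted from the notation, $C\sm Z\su D\su C$, and $F:D\to X_\xi$ is continuous. We say that $F$ is \emph{faithful} on a set if $\ell(F(x))=x$ for each $x$ in the set with $F(x)\in Y$.

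\begin{claim}\label{c:faithful}
$F$ is constant or faithful on $D$.
\end{claim}

First let $K\su D$ be a continuum on which $F$ is not constant, and let $x\in K$ with $F(x)\in Y$. Take an open disc about $F(x)$ whose closure contains no vertex and does not contain $F(K)$. Let $O$ be its preimage in $K$, and let $K'$ be the component of $x$ in $\overline O$. By boundary bumping, $F$ is not constant on $K'$. As $F(K')$ is a connected subset of $Y$, the map $\ell\circ F:K'\to M$ is not constant either. By Theorem \ref{t:Ma}, $\ell(F(x))=x$. So $F$ is faithful on $K$.

The sets $\{\kappa<\frac12\}$ and $\{\kappa>\frac12\}$ are increasing unions of continua in $D$, so on each of them $F$ is constant or faithful. Both properties pass to the closures $D\cap C^-$ and $D\cap C^+$, which cover $D$. Suppose that $F$ is not faithful on one of these closures. Then it is constant there, with value in $Y$. The two closures share more than one point, so $F$ is not faithful on the other one either. Hence $F$ is constant on both, and so on $D$. This proves the claim.

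\begin{claim}\label{c:edge}
If $F(p)\ne F(q)$, then there is an edge $\ph$ of type $j$ whose domain contains $D$, such that $F=\ph$ on $H=D\cap\{\frac14\le\kappa\le\frac34\}$.
\end{claim}

By Claim \ref{c:faithful}, $F$ is faithful. The $C_i$ are disjoint, so each $F(x)$ is either a vertex or equals $\ph(x)$ for an edge $\ph$ of type $j$. In particular, $F(p)$ and $F(q)$ are vertices.

By Lemma \ref{l:edge}(ii) and compactness, the points $\ph(x)$ with $\ph$ of type $j$ and $\frac14\le\kappa(x)\le\frac34$ do not accumulate at any vertex. The set $H$ is connected by Lemma \ref{l:Z}. So either $F(H)$ is a single vertex, or $F(H)\su Y$.

Suppose that $F(H)=\{v_m\}$, and consider the continuum $K=\{\kappa\le\frac14\}$. Let $R_n$ consist of $v_n$ and the images of $K$ under the edges of type $j$ in the $n$th block. This is a compact subset of the block that misses $v_{n+1}$. So the $R_n$ are disjoint and locally finite, and the connected set $F(K)\su\bigcup_nR_n$ lies in one of them. In particular, it contains only one vertex. As $K$ contains $p$ and meets $H$, we get $F(p)=v_m$. By symmetry $F(q)=v_m$, a contradiction.

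So $F(H)\su Y$, and therefore $F(H)$ lies on a single edge $\ph$. As $F$ is faithful, $H$ is contained in the domain of $\ph$, and $F=\ph$ on $H$. The domain also contains $C\sm Z\supset D\sm H$. This proves the claim.

\medskip
Now let $\xi\in A$, and let $f:X_\xi\to X_\xi$ be continuous. Suppose first that $f(v_j)\ne f(v_{j+1})$ for some $j$. Apply Claim \ref{c:edge} to $F=f\circ h_j\circ\sigma_j$ on $D=U_\xi^j$. By \eqref{eq:UV} no $V_{\xi,b}^j$ contains $D$, so the edge we obtain is $h_j\circ\sigma_j$ itself. Thus $f$ fixes every point of $h_j(\sigma_j(H))$.

Otherwise $f$ maps all vertices to one point $z$. If $z$ is a vertex, it is fixed. If not, let $z=\ph(x)$ with $\ph$ an edge of type $j$, and put $F=f\circ\ph$. Then $F(p_j)=z\in Y$, while $p_j$ is not a label. So $F$ is not faithful, and by Claim \ref{c:faithful} it is constant. Therefore $f(z)=F(x)=F(p_j)=z$.
\end{proof}

The next statement includes the strictly distance-decreasing maps, whose study was proposed at the end of \cite{El}.

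\begin{corollary}
Let $n\ge2$. Both for $F_\sigma$ and for $G_\delta$ subsets of $\RR^n$, the Banach Fixed Point Property and the topological fixed point property are $\Pi^1_2$-complete. So are the fixed point properties for strictly distance-decreasing, for nonexpansive and for Lipschitz maps.
\end{corollary}

\begin{proof}
All these classes lie between the contractions and the continuous maps, so by Theorem \ref{t:plane} every $\Pi^1_2$ set occurs. Conversely, the property fails for $X_\xi$ iff some real codes a Borel map of $\RR^n$ whose restriction to $X_\xi$ is a self-map of the given class without fixed points. This is a coanalytic condition on $\xi$ and the code, so the failure is $\Sigma^1_2$.
\end{proof}

The difference between the line and the plane can also be stated without projective classes.

\begin{corollary}
Every Borel subset of $\RR^n$ with the Banach Fixed Point Property has a Borel witness if and only if $n=1$. For $n\ge2$ there are both $F_\sigma$ and $G_\delta$ counterexamples.
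\end{corollary}

\begin{proof}
The case $n=1$ is Corollary \ref{c:line}. For $n\ge2$ apply Theorem \ref{t:plane} to a set $A$ that is not $\Sigma^1_2$. Using Borel codes as above, we see that the set of $\xi$ for which $X_\xi\su\RR^n$ has a Borel witness is $\Sigma^1_2$. It is contained in $A$, so it is a proper subset.
\end{proof}

\begin{remark}
The Borel classes in Theorem \ref{t:plane} cannot be lowered. Suppose that $X\su2^\om\times\RR^n$ is both $F_\sigma$ and $G_\delta$. Then the condition on $(\xi,f,x)$ in \eqref{eq:def} is $F_\sigma$, and so is its projection along the $\sigma$-compact space $\RR^n$. Hence $A(X)$ is coanalytic.
\end{remark}

The game in Lemma \ref{l:det} has real moves, while those in Theorem \ref{t:game} have binary moves. We do not know whether this difference matters.

\begin{question}
Let $X\su2^\om\times\RR$ be Borel. Is there a Borel set $W\su(2^\om)^3$ such that $X_\xi$ has the Banach Fixed Point Property iff I has a winning strategy in $G(W_\xi)$?
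\end{question}

\end{document}
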